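\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\LX}{|\mathbf{\Lambda}X|}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\ho}{\operatorname{ho}}

\begin{document}

\title[An equivariant model for the free loop fibration]{An equivariant combinatorial model for the free loop fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{55P35, 55P91, 55U10, 52B05}
\keywords{Simplicial sets, free loop space, necklaces, freehedra, circle action, cyclic bar construction}

\begin{abstract}
Rivera and Saneblidze modelled the free loop space $\Lambda Y$ of $Y=|X|$ by a complex of freehedra and cubes indexed by closed necklaces in the simplicial set $X$. We realize the closed necklace complex, with no edges inverted, as a rotation invariant set of loops in $Y$. Without any new cells, it acquires a strict circle action, power maps and, if $X$ has an involution, reflections. Its map to $\Lambda Y$ is a homotopy equivalence on the fixed sets of all finite subgroups when the homotopy category of $X$ is a groupoid, and is not a homotopy equivalence otherwise. For every $X$ the complex is equivariantly equivalent to a cyclic bar construction, and an explicit functorial enlargement is $O(2)$-homotopy equivalent to $\Lambda Y$.
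\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected simplicial set, $Y=|X|$, and $\Lambda Y$ the space of maps from $S^1=\mathbb R/\mathbb Z$ to $Y$. Evaluation at $0$ is the \textit{free loop fibration} $\varrho:\Lambda Y\to Y$, with fiber $\Omega Y$. The group $O(2)$ rotates and reverses loops, and the \textit{power map} $\psi_k\gamma(\theta)=\gamma(k\theta)$ identifies $\Lambda Y$ with the fixed set of the cyclic group $C_k$. A \textit{closed necklace} in $X$ is a cyclic string of simplices, one of them marked, in which each simplex ends at the vertex where the next begins. Rivera and Saneblidze \cite{RS} glued products of cubes and freehedra \cite{San}, indexed by closed necklaces, into a complex $\LX$. By their main theorem, the complex $|\widehat{\mathbf\Lambda}X|$ obtained after formally inverting the edges of $X$ admits a homotopy equivalence to $\Lambda Y$ over $Y$. Our goal is to extend this theorem to the group action and the power maps.

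Rivera \cite{Riv} later gave an algebraic form of the model for arbitrary simplicial sets. Rivera and Takeda \cite[\S2]{RTa} explain that no inversion is needed if the homotopy category $\ho(X)$ is a groupoid. The closest equivariant result is due to Rivera and Tolosa \cite{RTo}, who connect the coHochschild complex of the singular chains on a space to the chains on its free loop space by a zig-zag of quasi-isomorphisms of mixed complexes. This gives the $S^1$-equivariant homology, but neither an action on the cell complex nor the fixed sets. Equivariant models at the level of spaces are classically provided by the much larger cyclic bar construction \cite{Goodwillie,BF,BHM}; see \cite{DMPR} for its dihedral version.

In section 2 we interpret necklaces as broken orbits of a natural flow on $Y$. Several ingredients have precedents. Reparametrizations of the interval act on every geometric realization \cite{Dr}, Adams' cubes \cite{Adams} are spaces of broken gradient lines in a simplex \cite[\S10]{Pardon}, and categories of broken lines and moduli of broken cycles appear in \cite{CJS} and \cite{Tanaka}. What we add is an identification of the freehedron with the space of marked broken lines, and a length function which stays continuous under degeneracies. Together they turn $\LX$ into a set of constant speed loops.

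Section 3 contains the two main results. Theorem \ref{main} gives an injective map $\Upsilon:\LX\to\Lambda Y$ which strictly preserves rotations, power maps and, when $X$ has an involution, reflections. If $\ho(X)$ is a groupoid, $\Upsilon$ is a homotopy equivalence on the fixed sets of all finite subgroups. Conversely, if $\Upsilon$ is a homotopy equivalence, then $\ho(X)$ is a groupoid. The only points of $\LX$ fixed by the whole circle are the vertices of $X$, and the action is natural only for maps which collapse no simplex to a vertex. We prove that no other action on these cells is natural for all maps, and that $|\widehat{\mathbf\Lambda}X|$ in general has no suitable action at all. Theorem \ref{full} removes all of these restrictions at the cost of more cells: for \textit{every} simplicial set it gives a functorial complex $\mathbf MX$ and a natural $O(2)$-homotopy equivalence $\mathbf MX\to\Lambda Y$ commuting with the power maps. We make no claim that $\mathbf MX$ is minimal.

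In section 4 we determine the equivariant homotopy type of $\LX$ with no hypothesis on $X$. It is that of the cyclic bar construction on the category of broken lines.

\section{Closed necklaces and broken flow lines}

Spaces are compactly generated, $I=[0,1]$, and paths and morphisms are composed from left to right. The first and last vertices of a simplex $\sigma$ are $\min\sigma$ and $\max\sigma$. The category $\ho(X)$ is generated by the edges of $X$, with degenerate edges as identities and a relation $\partial_2\sigma\cdot\partial_0\sigma=\partial_1\sigma$ for each $\sigma\in X_2$. We use the coordinates
\[
|\Delta^n|=\{1\geq x_1\geq\dots\geq x_n\geq0\},
\]
so that the barycentric coordinates are $x_i-x_{i+1}$, where $x_0=1$ and $x_{n+1}=0$.

An \textit{involution} of $X$ consists of maps $w:X_n\to X_n$ with $w^2=1$, $w\partial_i=\partial_{n-i}w$ and $ws_i=s_{n-i}w$. It acts on $Y$ by $w(\sigma,x)=(w\sigma,wx)$, where $wx=(1-x_n,\dots,1-x_1)$. We put $G=O(2)$ if an involution is given and $G=S^1$ otherwise. An element $a\in S^1$ and the reflection $r$ act on $\Lambda Y$ by
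\[
(a\gamma)(\theta)=\gamma(\theta+a),\qquad (r\gamma)(\theta)=w\gamma(-\theta).
\]
Let $G_k$ be the subgroup generated by $C_k$ and, if $G=O(2)$, by $r$.

A \textit{$G$-cell complex} is built by attaching cells $G/H\times D^j$, in any order of dimensions. It has the $G$-homotopy type of a $G$-CW complex. So does $\Lambda Y$, since by Waner \cite{Waner} this holds for the space of maps from any compact $G$-space to a $G$-CW complex. The fixed sets of such spaces have CW type, and a $G$-map between them is a $G$-homotopy equivalence if it is a weak equivalence on the fixed sets of all closed subgroups \cite{Waner}.

\subsection{The flow on $|X|$}

Cofaces repeat a coordinate or insert $0$ or $1$, and codegeneracies forget a coordinate. Hence all of them commute with the flow of
\[
dx_i/ds=x_i(1-x_i),
\]
and we get a natural action of $\mathbb R$ on $Y$. It fixes the vertices. On any other open simplex it adds $s$ to each $\log(x_i/(1-x_i))$, so it is free there. We call the free orbits \textit{flow lines}. Those in a non-degenerate $n$-simplex $\sigma$ run from $\min\sigma$ to $\max\sigma$, and are classified by the point $t\in(0,1)^{n-1}$ satisfying
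\begin{equation}\label{t}
x_{i+1}(1-x_i)=t_i\,x_i(1-x_{i+1}),\qquad 1\leq i<n.
\end{equation}
A simplicial map sends a flow line either bijectively onto a flow line or to a vertex. An involution reverses the flow.

A \textit{broken line} from a vertex $a$ to a vertex $b$ is a finite string of consecutive flow lines leading from $a$ to $b$. The empty string is allowed when $a=b$. Denote the set of broken lines by $\Om(a,b)$.

\subsection{The polytopes $F_n$}

Let $F_0$ be a point, regarded as its own interior, and for $n\geq1$ put
\[
F_n=\{(t,x)\in I^{n-1}\times|\Delta^n|\ :\ \eqref{t}\text{ holds}\},\qquad \varphi(t,x)=x.
\]
If $t_i>0$, equation \eqref{t} says that $x_i$ and $x_{i+1}$ are both $0$, both $1$, or both in $(0,1)$ with a prescribed ratio of odds. If $t_i=0$, it says that $x_i=1$ or $x_{i+1}=0$. So for fixed $t$ the solutions form the closure of a broken line from the first vertex to the last, broken at those vertices $i$ for which $t_i=0$. The function $u=\sum x_i$ maps this curve bijectively to $[0,n]$. By compactness,
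\[
(t,u):F_n\longrightarrow I^{n-1}\times[0,n]
\]
is a homeomorphism. We write its inverse as $(t,u)\mapsto(t,c_t(u))$. The map $\varphi$ sends the interior of $F_n$ homeomorphically to the open simplex, and the boundary to the boundary.

The boundary of $F_n$ is the union of the following $3n-1$ facets:
\begin{equation}\label{facets}
\begin{array}{lll}
d^0_{i+1}:&\{t_i=0,\ u\leq i\}\cong F_i\times I^{n-i-1},&0\leq i<n,\\[1mm]
d^1_{i+1}:&\{t_i=1\}\cong F_{n-1},&0<i<n,\\[1mm]
d^2_{i}:&\{t_i=0,\ u\geq i\}\cong F_{n-i}\times I^{i-1},&0<i\leq n,
\end{array}
\end{equation}
where $t_0=t_n=0$. The second family omits the vertex $i$. The other two cut the simplex at the vertex $i$ and place $x$ in the front or the back part. This is the freehedron, with the face operators of \cite[\S3.2]{RS}; compare \cite[\S2.1]{RTo}.

The map $x\mapsto wx$ lifts to $F_n$ as $t_i\mapsto t_{n-i}$, $u\mapsto n-u$. Its fixed set $F_n^w$ is a cube, whose interior is its intersection with the interior of $F_n$.

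\subsection{Length}

Let $\sigma\in X_n$ and $x\in|\Delta^n|$. Draw $m+1$ vertices of $\Delta^n$ independently, with the barycentric coordinates of $x$ as probabilities, and sort them to get a monotone map $\alpha:[m]\to[n]$. Let $p_m(\sigma,x)$ be the probability that $\alpha^*\sigma$ is not an iterated degeneracy of a vertex. This is a polynomial in $x$. Cosimplicial operators act on barycentric coordinates by pushing forward probability distributions, so $p_m$ descends to $Y$. Hence
\[
\mu=\sum_{m\geq1}2^{-m}p_m
\]
is a continuous function on $Y$. It vanishes at the vertices. It is positive elsewhere, because $p_n>0$ in the interior of a non-degenerate $n$-simplex.

Two different draws are separated by some $j$, in the sense that exactly one of them is at least $j$. For given $j$ this has probability $2x_j(1-x_j)$. Comparing the first draw with each of the others gives $p_m\leq2m\sum_jx_j(1-x_j)$, and so
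\[
\mu(\sigma,x)\leq4\sum_jx_j(1-x_j).
\]

Define the \textit{length} of an arc of a flow line to be $\int\mu\,ds$. Along $c_t$ we have $du=\sum_jx_j(1-x_j)\,ds$. Thus, for any $\sigma\in X_n$, the length of $\sigma c_t|_{[0,u]}$ is
\begin{equation}\label{length}
\int_0^u\frac{\mu(\sigma,x)}{\sum_jx_j(1-x_j)}\Big|_{x=c_t(v)}\,dv.
\end{equation}
The integrand is at most $4$, and it is continuous in $(t,v)$ for $v\notin\mathbb Z$. By dominated convergence, \eqref{length} is finite and continuous in $(t,u)$.

Call a simplicial map \textit{non-collapsing} if it sends no non-degenerate simplex of positive dimension to an iterated degeneracy of a vertex. Non-collapsing maps and involutions preserve each $p_m$, and therefore preserve length.

\subsection{Necklace paths}

Let $y,y'\in Y$ be interior points of non-degenerate simplices $\sigma,\tau$, which may be vertices, and let $\beta\in\Om(\max\sigma,\min\tau)$. The associated \textit{necklace path} $I\to Y$ follows the orbit of $y$ to $\max\sigma$, then follows $\beta$, and then follows the orbit of $y'$ from $\min\tau$ to $y'$. It is parametrized proportionally to length, and is constant if all three parts are empty. The path determines $(y,\beta,y')$, since its passages through vertices cut it into its pieces. Its \textit{type} is the string $(\sigma;\sigma_1,\dots,\sigma_k;\tau)$, where the $\sigma_i$ are the non-degenerate simplices carrying the flow lines of $\beta$.

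Consider any string $(\sigma;\sigma_1,\dots,\sigma_k;\tau)$ of consecutive simplices, possibly degenerate, of dimensions $n,n_1,\dots,n_k,m$ with all $n_i\geq1$. Its \textit{dimension} is $n+m+\sum(n_i-1)$. Define
\[
\Theta:F_n\times I^{n_1-1}\times\dots\times I^{n_k-1}\times F_m\longrightarrow Y^I
\]
by sending $((t,u),t^1,\dots,t^k,(t',u'))$ to the necklace path which traces
\[
\sigma c_t|_{[u,n]},\quad\sigma_1c_{t^1},\ \dots,\ \sigma_kc_{t^k},\quad\tau c_{t'}|_{[0,u']}.
\]

\begin{proposition}\label{theta}
The map $\Theta$ is continuous. If the simplices are non-degenerate, it maps the interior of its domain bijectively onto the paths of the given type, and maps the boundary into finitely many types of smaller dimension.
\end{proposition}

\begin{proof}
Let $K$ be the domain. Running through each of the $k+2$ pieces in a fixed time interval gives a continuous map $g:K\times I\to Y$. By \eqref{length}, the length $\lambda(z,v)$ of $g(z,-)|_{[0,v]}$ is continuous. The compact space
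\[
\{(z,v,\theta)\in K\times I\times I:\lambda(z,v)=\theta\lambda(z,1)\}
\]
projects onto the space $K\times I$ of pairs $(z,\theta)$, so this projection is a quotient map. The function $g(z,v)$ is constant on its fibers, because a piece of length zero stays at a vertex. The induced continuous map $K\times I\to Y$ is the adjoint of $\Theta$.

The assertion about the interior is the classification of flow lines by \eqref{t}. On a facet of $K$, the map $\Theta$ factors through the map of a string of smaller dimension. That string is obtained by omitting a vertex or cutting a simplex, and discarding any part of $\sigma$ or $\tau$ which is not traversed. By induction, a boundary point gives the same path as an interior point for one of finitely many strings of smaller dimension. Replace each simplex of this string by the non-degenerate simplex of which it is a degeneracy, and delete the middle simplices which become vertices. This produces the type of the path and does not raise the dimension.
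\end{proof}

Give the set $PX$ of necklace paths the weak topology determined by the maps $\Theta$. The inclusion $PX\to Y^I$ is continuous, so $PX$ is Hausdorff. By Proposition \ref{theta} and \cite[Proposition A.2]{Hatcher}, it is a CW complex with one cell for each type. Call a subset \textit{bounded} if it meets finitely many types. A bounded set lies in a finite subcomplex, on which the inclusion into $Y^I$ is an embedding. This gives the following criterion.

\begin{itemize}
\item[$(*)$] A map into $PX$ is continuous if it is continuous as a map into $Y^I$ and takes compact sets to bounded sets.
\end{itemize}

For a closed subspace $B\subset Y\times Y$, let $P_B\subset PX$ and $Y^I_B\subset Y^I$ consist of the paths whose pair of endpoints lies in $B$. For a pair of vertices $(a,b)$ we obtain $\Om(a,b)$, a subcomplex with cubical cells. Concatenation takes products of cells to cells, so these spaces form a topological category $\Om X$. The $0$-cells of $\Om(a,b)$ are the strings of non-degenerate edges. Its $1$-cells join the two sides of the defining relations of $\ho(X)$. Therefore
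\begin{equation}\label{pi0}
\pi_0\Om(a,b)=\ho(X)(a,b).
\end{equation}

We need three more choices of $B$. Each is a union of cells $\chi=\sigma\varphi\times\tau\varphi:D\to B$, where $\sigma\in X_n$ and $\tau\in X_m$ are non-degenerate and $D\subset F_n\times F_m$ is a disc:
\begin{equation}\label{three}
\begin{array}{lll}
B=Y\times\{b\},&\tau=b,&D=F_n\times F_0;\\[1mm]
B=\text{the diagonal},&\tau=\sigma,&D=\text{the diagonal of }F_n\times F_n;\\[1mm]
B=Y^w\times Y^w,&w\sigma=\sigma,\ w\tau=\tau,&D=F_n^w\times F_m^w.
\end{array}
\end{equation}
In each case $\chi$ maps the interior of $D$ bijectively onto the part of $B$ in the product of the two open simplices. Let $B_d$ be the union of the cells with $n+m\leq d$.

\begin{proposition}\label{attach}
In the cases \eqref{three}, $P_B$ is the colimit of the spaces $P_{B_d}$. The space $P_{B_d}$ is obtained from $P_{B_{d-1}}$ by attaching, for each cell with $n+m=d$, the product $D\times\Om(\max\sigma,\min\tau)$ along $\partial D\times\Om(\max\sigma,\min\tau)$ by the map $\Theta$, which covers $\chi$.
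\end{proposition}

\begin{proof}
For the underlying sets this follows from the description of necklace paths by triples $(y,\beta,y')$. A bounded subset of $P_{B_d}$ lies in the union of $P_{B_{d-1}}$ and the images of finitely many compact spaces $D\times(\text{cube})$. A bounded subset of $P_B$ lies in some $P_{B_d}$. Since closed sets are detected on finite subcomplexes of $PX$, the topologies agree as well.
\end{proof}

\section{Equivariant closed necklical model for the free loop space}

\subsection{The complex $\LX$ and its symmetries}

Let $\LX$ be the space of closed necklace paths, that is, $P_B$ for the diagonal $B$. Let $\Upsilon:\LX\to\Lambda Y$ be the inclusion and $\zeta=\varrho\Upsilon$. By Proposition \ref{attach} and the boundary argument of Proposition \ref{theta}, $\LX$ is a CW complex with one cell
\[
F_{n_0}\times I^{n_1-1}\times\dots\times I^{n_k-1}
\]
for each closed necklace $(\sigma_0;\sigma_1,\dots,\sigma_k)$ of non-degenerate simplices, where $k\geq0$, $n_0\geq0$ and the other $n_i$ are positive. The cells are attached by the operators \eqref{facets} and the cubical faces. These are the cells and face operators of \cite[\S3.3]{RS}, so we keep the notation used there. That construction also involves collapse maps for degenerate necklaces. Ours are the ones induced by the codegeneracies, which forget a coordinate $x_i$ and multiply the two adjacent parameters $t_{i-1},t_i$, or drop the parameter at an end.

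Any simplicial map induces a continuous map of these complexes, by composition followed by reparametrization. This follows from Proposition \ref{theta}.

\begin{proposition}\label{action}
For every $X$, the subset $\LX\subset\Lambda Y$ is $G$-invariant, and the action on it is continuous. The map $\psi_k$ restricts to a homeomorphism $\LX\to\LX^{C_k}$, and $\LX^{S^1}=X_0$. These structures and $\Upsilon$ are natural for non-collapsing maps (commuting with $w$, if $G=O(2)$).
\end{proposition}

\begin{proof}
A closed necklace path is a constant speed loop which runs forward around a closed broken line, starting anywhere. Such loops are preserved by rotations, by $r$, by $\psi_k$, by the inverse of $\psi_k$ on $C_k$-invariant loops, and by non-collapsing maps. Each operation is continuous on the relevant loop space and takes bounded sets to bounded sets. For rotations this holds uniformly in the angle, since the simplices of a type are only rearranged cyclically, with one of them or one of their end vertices marked. Now apply $(*)$. The constant necklace paths are those at the vertices.
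\end{proof}

\subsection{Cyclic words}

Let $\beta_1,\dots,\beta_k$ be a closed string of broken lines and let $\theta_1\leq\dots\leq\theta_k\leq\theta_1+1$ be real numbers. We regard these data as a configuration in $S^1$, with the label $\beta_j$ at $\theta_j$. Let $\gamma\in\LX$ be the loop $\beta_1\cdots\beta_k$, based at the start of $\beta_1$, and let $l_j$ be the fraction of its length contributed by $\beta_j$. Define $\kappa\in\LX$ by
\begin{equation}\label{kappa}
\kappa(\theta)=\gamma\Big(\theta+\tfrac12-\sum_jl_j\theta_j\Big),
\end{equation}
and put $\kappa=\gamma$ if all labels are empty.

The loop $\kappa$ depends continuously on the labels and the positions. This is clear where the length is positive. Where it is zero, $\gamma$ is a fixed point of the compact group $S^1$, and so has arbitrarily small invariant neighborhoods.

Moving $\beta_1$ to the end of the list, at the position $\theta_1+1$, rotates $\gamma$ by $l_1$ and increases the sum in \eqref{kappa} by $l_1$. So it leaves $\kappa$ unchanged. The same is true of erasing an empty label, or multiplying adjacent labels at the same position.

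Moreover, $\kappa$ is equivariant. Subtracting $a$ from all positions rotates it by $a$. Reversing the list, negating the positions and applying $w$ to the labels replaces $\gamma$ by $r\gamma$ and the sum by its negative. This replaces $\kappa$ by $r\kappa$, as $\frac12=-\frac12$ in $S^1$. Finally, repeat the configuration $p$ times, at the positions $(\theta_j+i)/p$ with $0\leq i<p$. Then $\gamma$ becomes $\psi_p\gamma$ and the sum becomes $\frac1p\sum l_j\theta_j+\frac{p-1}{2p}$, so $\kappa$ becomes $\psi_p\kappa$.

A \textit{closed word} is a closed string $(\sigma_1,\dots,\sigma_k)$, $k\geq1$, of non-degenerate simplices of dimensions $n_i\geq1$. Let $W_{k,d}$ be the disjoint union of the cubes $\prod I^{n_i-1}$ over all closed words with $k$ letters and $\sum(n_i-1)=d$. A point $q=(t^1,\dots,t^k)$ of such a cube gives the broken lines $\beta_j$ traced by $\sigma_jc_{t^j}$. Place $\beta_j$ at $(j-\frac12)/k$, and let $e(q)$ be the resulting loop \eqref{kappa}. The group $G_k$ permutes these positions. Accordingly it acts on $W_{k,d}$, by rotating and reversing words and permuting coordinates, and $e:W_{k,d}\to\LX$ is $G_k$-equivariant.

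\begin{proposition}\label{cells}
The $G$-space $\LX$ is obtained from $X_0$ by attaching the spaces $G\times_{G_k}W_{k,d}$ along $G\times_{G_k}\partial W_{k,d}$, in order of increasing $d$, by the maps $(g,q)\mapsto g\,e(q)$. In particular, it is a $G$-cell complex.
\end{proposition}

\begin{proof}
We have $G\times_{G_k}W_{k,d}=S^1\times_{C_k}W_{k,d}$. Consider a loop which runs through $k$ flow lines forming a word of dimension $d$. It equals $a\,e(q)$, with $q$ interior to $W_{k,d}$, for exactly $k$ pairs $(a,q)$, one for each of its passages through a vertex. These pairs form one free $C_k$-orbit. As in Proposition \ref{theta}, a boundary point $q$ gives a constant loop or a word of smaller dimension. Every bounded set lies in the union of $X_0$ and the images of finitely many spaces $S^1\times(\text{cube})$, so the topologies agree. After barycentric subdivision, $(W_{k,d},\partial W_{k,d})$ is a $G_k$-CW pair.
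\end{proof}

\subsection{Comparison with the free loop fibration}

The next proof follows the scheme of \cite{RSpath,RS,RTa}. We give it in full, since the third case of \eqref{three} is needed for reflections. Write $\omega$ for the inclusion of $\Om(a,b)$ into the space of all paths from $a$ to $b$.

\begin{proposition}\label{quasi}
Suppose that $X$ is connected and $\ho(X)$ is a groupoid. Then $\omega$ is a weak equivalence. In each of the cases \eqref{three}, $P_B\to B$ is a quasi-fibration and $P_B\to Y^I_B$ is a weak equivalence.
\end{proposition}

\begin{proof}
By \eqref{pi0}, multiplication by any broken line, on either side, is a homotopy equivalence between morphism spaces of $\Om X$. The fiber of $P_B\to B$ over a point interior to the cell $(\sigma,\tau)$ is $\Om(\max\sigma,\min\tau)$. For $z\in\partial D$, the map $\Theta(z,-)$ from this space to the fiber over $\chi(z)$ has the form $\beta\mapsto\beta'\beta\beta''$, with $\beta'$ and $\beta''$ fixed. It is therefore a homotopy equivalence.

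We apply the criteria of Dold and Thom \cite{DT}, in the form of \cite[Lemma 4K.3]{Hatcher}. Assume that the projection is a quasi-fibration over $B_{d-1}$. Let $V\subset B_d$ be the union of the open cells with $n+m=d$, and let $U\subset B_d$ be the complement of their centers. By Proposition \ref{attach} the projection is a product over each component of $V$ and of $U\cap V$. The radial deformation of $U$ into $B_{d-1}$ lifts to the total space, and its end map is a homotopy equivalence on each fiber by the previous paragraph. So the projection is a quasi-fibration over $U$, hence over $B_d=U\cup V$, and hence over the union $B$.

For $B=Y\times\{b\}$, both $P_B$ and $Y^I_B$ are contractible. Indeed, we may replace a path by its restriction to $[c,1]$, rescaled, for $0\leq c\leq1$. On $P_B$ this is continuous by $(*)$. Comparing the exact homotopy sequences shows that $\omega$ is a weak equivalence.

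In the other cases, the map on the fiber over an interior point $\chi(z)$ is $\Theta(z,-)$. Move $z$ within $F_n\times F_m$ to a point with $u=n$ and $u'=0$. This deforms $\Theta(z,-)$ to $\omega$, over a path in $Y\times Y$. Since $Y^I\to Y\times Y$ is a fibration, $\Theta(z,-)$ is a weak equivalence. Thus $P_B\to Y^I_B$ is a weak equivalence on all fibers, and hence a weak equivalence.
\end{proof}

We can now state the first main result.

\begin{theorem}\label{main}
Let $X$ be a connected simplicial set with a vertex $b$, and $Y=|X|$. There is a commutative diagram
\[
\begin{array}{ccc}
\Om(b,b)&\overset{\omega}{\longrightarrow}&\Omega Y\\
\downarrow&&\downarrow\\
\LX&\overset{\Upsilon}{\longrightarrow}&\Lambda Y\\
\zeta\downarrow\phantom{\zeta}&&\phantom{\varrho}\downarrow\varrho\\
|X|&=&Y
\end{array}
\]
in which $\Upsilon$ is injective, is $G$-equivariant, and commutes with all power maps. The following conditions are equivalent:
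\begin{itemize}
\item[(i)] $\ho(X)$ is a groupoid;
\item[(ii)] $\Upsilon^H:\LX^H\to(\Lambda Y)^H$ is a homotopy equivalence for every finite subgroup $H\subset G$;
\item[(iii)] $\Upsilon$ is a homotopy equivalence;
\item[(iv)] $\zeta$ is a quasi-fibration.
\end{itemize}
When they hold, $\omega$ is a homotopy equivalence as well.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{action}, and (ii) implies (iii).

\smallskip
\textit{(i) implies (ii) and (iv).} Proposition \ref{quasi} gives (iv), and shows that $\omega$ and $\Upsilon$ are weak equivalences. All spaces concerned have CW type, by Proposition \ref{cells} and \cite{Milnor,Waner}, so weak equivalences suffice. The homeomorphisms $\psi_k$ identify $\Upsilon$ with $\Upsilon^{C_k}$. If $G=O(2)$, they commute with $r$ and identify $\Upsilon^r$ with $\Upsilon^{G_k}$. Every finite subgroup is conjugate to some $C_k$ or $G_k$, so it remains to treat $\Upsilon^r$.

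Restriction to $[0,\frac12]$ identifies $(\Lambda Y)^r$ with $Y^I_B$ for $B=Y^w\times Y^w$. If $\gamma\in\LX^r$, the times at which $\gamma$ meets a vertex form a non-empty set invariant under $\theta\mapsto-\theta$. So the restriction meets a vertex and is a necklace path. Conversely, a path in $P_B$ followed by the reverse of its image under $w$ is a closed necklace path, because $w$ reverses the flow and preserves length. By $(*)$, these operations give a homeomorphism $\LX^r\cong P_B$. Hence $\Upsilon^r$ is a weak equivalence by Proposition \ref{quasi}.

\smallskip
\textit{(iv) implies (i).} Let $\epsilon$ be a non-degenerate edge from $a$ to $a'$. The map $\Theta:F_1\times\Om(a',a)\to\LX$ covers the path $\epsilon$. Over an interior point it is a homeomorphism onto the fiber, and so it gives a weak equivalence to the homotopy fiber of $\zeta$. By transport along $\epsilon$ it does so over the endpoints too. Using (iv) again, the maps $\beta\mapsto\epsilon\beta$ and $\beta\mapsto\beta\epsilon$, from $\Om(a',a)$ to $\Om(a,a)$ and $\Om(a',a')$, are weak equivalences. By \eqref{pi0}, $\epsilon$ has a right inverse and a left inverse in $\ho(X)$.

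\smallskip
\textit{(iii) implies (i).} Put $\mathcal C=\ho(X)$, and let $f\mapsto\bar f$ be the functor to the fundamental groupoid $\Pi$ of $Y$. For an endomorphism $f$ of $a$, consider the presheaf
\[
T(f)=\operatorname{colim}\big(\mathcal C(-,a)\xrightarrow{\cdot f}\mathcal C(-,a)\xrightarrow{\cdot f}\cdots\big)
\]
on $\mathcal C$. Multiplication by $f$ at each stage is an automorphism of $T(f)$, which we call the \textit{shift}. Sending $x$ at stage $j\geq0$ to $\bar x\bar f^{-j}$ defines a map $T(f)\to\Pi(-,a)$. Given $g:a\to a'$ and $h:a'\to a$, multiplication by $g$ is a map $T(gh)\to T(hg)$. It is an isomorphism, since its composites with multiplication by $h$ are the shifts. It commutes with the shifts and covers multiplication by $\bar g$ on $\Pi$.

A $0$-cell of $\LX$ is a based closed string of edges, and so determines an endomorphism in $\mathcal C$. There are two kinds of $1$-cells. If the marked simplex is a vertex, the two ends determine the same endomorphism and $\zeta$ is constant. If it is an edge $\epsilon$, the ends determine $\epsilon h$ and $h\epsilon$ for some $h$, and $\zeta$ traces $\epsilon$. Consequently, an edge path $p$ in $\LX$ from $f$ to $f'$ gives an isomorphism $T(f)\cong T(f')$ which commutes with the shifts and covers multiplication by the class of $\zeta p$. We use this in four steps.

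(1) \textit{For each $g:a\to a'$ there is an isomorphism $g':a\to a'$ with $\bar g'=\bar g$.} By (iii), the path of constant loops along $g$ is homotopic, relative to its ends, to the image of an edge path $p$. This gives an isomorphism from $T(1_a)=\mathcal C(-,a)$ to $T(1_{a'})=\mathcal C(-,a')$ covering multiplication by $\bar g$. The Yoneda lemma provides $g'$.

(2) \textit{If $f:a\to a$ and $\bar f=1$, then $T(f)\cong\mathcal C(-,a)$ and $f^{k+1}=f^k$ for some $k$.} The loop $f$ is null-homotopic, so by (iii) an edge path joins it to the constant loop at $a$. Thus $T(f)\cong T(1_a)$, and the shift of $T(f)$ is the identity. Apply the shift to $1_a$ at stage $0$.

(3) \textit{An endomorphism $f$ with a one-sided inverse is invertible.} By (1) we may multiply $f$ by an isomorphism and assume $\bar f=1$. Cancelling $f^k$ in (2) then gives $f=1$.

(4) \textit{If $f:a\to a$ and $\bar f=1$, then $f$ is invertible.} The isomorphism $\mathcal C(-,a)\to T(f)$ of (2) sends $1_a$ to the class of some $g:a\to a$ at some stage $j$. Its inverse is given by endomorphisms $h_i$ of $a$ with $h_i=fh_{i+1}$, and $gh_j=1$. By (3), $h_j$ is invertible. So $f$ has a right inverse, and is invertible by (3).

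For an arbitrary morphism $g$, choose $g'$ as in (1). Then $g(g')^{-1}$ is invertible by (4), and so is $g$.
\end{proof}

\begin{corollary}
Suppose that $\ho(X)$ is a groupoid, and let $\Lambda'Y$ be the space of non-contractible loops. Then $\Upsilon^{-1}(\Lambda'Y)\to\Lambda'Y$ is a $G$-homotopy equivalence. In particular, the strict orbit space $\Lambda'Y/G$ is homotopy equivalent to a complex with one piece for each $G_k$-orbit of non-contractible closed words with $k$ letters, $k\geq1$, namely the cube of the word modulo its stabilizer.
\end{corollary}

\begin{proof}
An infinite closed subgroup of $G$ contains $S^1$ and fixes only constant loops. So Theorem \ref{main} covers all non-empty fixed sets. The description of the orbit space is Proposition \ref{cells}.
\end{proof}

\begin{remark}
Condition (i) holds for Kan complexes and for $1$-reduced simplicial sets. For any other $X$ it can be arranged, without changing the homotopy type, by filling two horns for each non-degenerate edge, so as to give it a left and a right inverse. This keeps a finite simplicial set finite, and gives a model with circle action.
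\end{remark}

\subsection{Two obstructions}

One would like the complex of \cite{RS} to be an equivariant model for all $X$, naturally in $X$. This is impossible, with or without inverting edges. Say that a map $f$ between $S^1$-spaces is \textit{equivariant up to homotopy} if the maps $(a,z)\mapsto f(az)$ and $(a,z)\mapsto af(z)$ are homotopic.

\begin{proposition}
\textup{(a)} Let $X$ be the wedge of two simplicial circles. There is no circle action on $|\widehat{\mathbf\Lambda}X|$ for which a homotopy equivalence to $\Lambda Y$ is equivariant up to homotopy.

\textup{(b)} There are no circle actions on the complexes $\LX$ which are natural for all simplicial maps and make each $\Upsilon$ equivariant up to homotopy.
\end{proposition}

\begin{proof}
(a) By \cite[\S3.5]{RS}, $|\widehat{\mathbf\Lambda}X|$ is a graph. Its vertices are the elements of the free group on the two edges of $X$. For each generator $\epsilon$ and each element $g$ it has an edge from $\epsilon g$ to $g\epsilon$. Every vertex has valence four, so a circle action fixes all vertices. It then preserves each open edge, and a circle acts trivially on an interval. Thus the action is trivial. On the other hand, the orbit in $\Lambda Y$ of a non-contractible loop is not contractible, since $\varrho$ maps it to that loop.

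(b) Let $X$ and $X'$ be the directed cycles with two edges and one edge, and let $f:X\to X'$ collapse one edge. The loops of degree one form components of $\LX$ and $|\mathbf\Lambda X'|$, which $\zeta$ identifies with the circles $|X|$ and $|X'|$. If $\Upsilon$ is equivariant up to homotopy, the orbits in these components have degree one, so both actions are transitive. An equivariant map between the two circles then has finite fibers. But the induced map is $|f|$, which collapses an arc.
\end{proof}

\subsection{A functorial model for the full group $O(2)$}

We now enlarge the model so as to obtain reflections, constant loops and full naturality for every $X$. In this subsection $G=O(2)$, no involution of $X$ is assumed, and $r$ acts on $\Lambda Y$ by reversing loops.

For a functor $A$ on the ordinals $[n]$ and injective monotone maps, put
\[
X\otimes A=\bigsqcup_nX_n\times A[n]\ \big/\ (\partial_ix,z)\sim(x,\delta^iz).
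\]
Thus $X\otimes|\Delta^\bullet|$ is the fat realization, whose natural map to $Y$ is a homotopy equivalence \cite[Appendix A]{Segal}. Call $A$ \textit{regular} if each $A[n]$ is a $G$-cell complex, the faces $A[S]$ for $S\subset[n]$ are embedded as subcomplexes, and $A[S]\cap A[S']=A[S\cap S']$, where $A[\emptyset]=\emptyset$. In that case $X\otimes A$ is built by attaching $X_n\times A[n]$ along $X_n\times\partial A[n]$, where $\partial A[n]$ is the union of the proper faces. So it is a $G$-cell complex, and $(X\otimes A)^H=X\otimes A^H$.

\begin{proposition}\label{glue}
Let $A$ and $A'$ be regular and let $H\subset G$ be closed. If a natural map $A^H\to A'^H$ is a weak equivalence at each $[n]$, then $X\otimes A^H\to X\otimes A'^H$ is a weak equivalence.
\end{proposition}

\begin{proof}
Only the face operators of $X$ are involved, so we argue for semi-simplicial sets, by induction on the dimension. The inductive hypothesis, applied to the boundary of the $n$-simplex, shows that $\partial A[n]^H\to\partial A'[n]^H$ is a weak equivalence. The gluing lemma for pushouts along cofibrations gives the case of dimension $n$. Now pass to the colimit.
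\end{proof}

Let $E[n]$ be the nerve of the indiscrete groupoid on $[n]$, as in \cite{JT}. Its simplices are all non-empty words in the letters $0,\dots,n$, and reversal of words is an involution $w$. Sending each letter to the corresponding vertex defines a map $\pi:|E[n]|\to|\Delta^n|$ which is affine on simplices and satisfies $\pi w=\pi$.

The space $|E[n]|$ is equivariantly contractible. At time $c\in[0,\frac12]$, move the point with word $(i_0,\dots,i_m)$ and coordinates $x$ to the point with word $(0,i_0,\dots,i_m,0)$ and coordinates $(1-c,x'_1,\dots,x'_m,c)$, where $x_j'$ is the point of $[c,1-c]$ nearest to $x_j$. This respects faces, degeneracies and $w$, and it ends at the vertex $0$.

Define a simplicial set with involution by $RX=X\otimes E[\bullet]$. An $m$-simplex of $RX$ is uniquely a pair consisting of some $x\in X_n$ and a word of length $m+1$ which uses all of the letters $0,\dots,n$. It is degenerate exactly when two consecutive letters agree. Hence the maps $E[n]\to RX$ given by simplices of $X$, and the maps $RX\to RX'$ induced by \textit{arbitrary} simplicial maps, are non-collapsing. Each edge of $RX$ comes from some $E[n]$, so $\ho(RX)$ is a groupoid. By Proposition \ref{glue}, the induced map $\pi:|RX|\to Y$ and its restriction to $|RX|^w$ are weak equivalences. Thus $\pi$ is a $\mathbb Z/2$-homotopy equivalence, and $\Lambda\pi:\Lambda|RX|\to\Lambda Y$ is a $G$-homotopy equivalence.

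It remains to add the constant loops. Put
\[
A[n]=|\mathbf\Lambda E[n]|,\qquad J[n]=|\Delta^n|*A[n],
\]
where $*$ is the join with its quotient topology and $G$ acts trivially on $|\Delta^n|$. Both functors are regular by Proposition \ref{cells}. Proposition \ref{action} gives a $G$-map $X\otimes A\to|\mathbf\Lambda RX|$, and we define
\[
\mathbf MX=|\mathbf\Lambda RX|\ \cup_{X\otimes A}\ (X\otimes J).
\]
This is a $G$-cell complex, functorial in $X$. Non-equivariantly it is a CW complex. Its cells are products of a freehedron and a cube, simplices, and joins of a simplex with such a product. The power maps extend to $\mathbf MX$ by acting on the second factor of each join, and they give homeomorphisms $\psi_k:\mathbf MX\to(\mathbf MX)^{C_k}$.

Define $\Upsilon_{\mathbf M}:\mathbf MX\to\Lambda Y$ to be $\Lambda\pi\circ\Upsilon$ on $|\mathbf\Lambda RX|$. For $x\in X_n$, send the point $(1-c)y+c\gamma$ of $\{x\}\times J[n]$ to the loop
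\[
\theta\longmapsto x\big((1-c)y+c\,\pi\gamma(\theta)\big).
\]
These formulas agree on $X\otimes A$ and respect faces.

\begin{theorem}\label{full}
For every simplicial set $X$, the map $\Upsilon_{\mathbf M}:\mathbf MX\to\Lambda|X|$ is an $O(2)$-homotopy equivalence. It commutes with all power maps and is natural for all simplicial maps.
\end{theorem}

\begin{proof}
Equivariance, naturality and compatibility with powers follow from the formulas. We may treat one component of $X$ at a time. It suffices to show that $\Upsilon_{\mathbf M}^H$ is a weak equivalence for each closed subgroup $H$. The space $J[n]^H=|\Delta^n|*A[n]^H$ is always contractible.

Let $H$ be finite. By Theorem \ref{main}, $A[n]^H\simeq(\Lambda|E[n]|)^H$, which is contractible. By Proposition \ref{glue}, the cofibration $X\otimes A^H\to X\otimes J^H$ is a weak equivalence. Hence so is its pushout $|\mathbf\Lambda RX|^H\to(\mathbf MX)^H$. The composite of this map with $\Upsilon_{\mathbf M}^H$ is $(\Lambda\pi\circ\Upsilon)^H$, which is a weak equivalence by Theorem \ref{main} applied to $RX$. So $\Upsilon^H_{\mathbf M}$ is a weak equivalence.

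Let $H$ be $S^1$ or $O(2)$. Then $A[n]^H$ is the set of vertices $[n]$, and both $X\otimes A^H$ and $|\mathbf\Lambda RX|^H$ equal $X_0$. Therefore $(\mathbf MX)^H=X\otimes J^H$. Its map to $(\Lambda Y)^H=Y$ is the composite
\[
X\otimes J^H\longrightarrow X\otimes|\Delta^\bullet|\longrightarrow Y,
\]
and the first arrow is a weak equivalence by Proposition \ref{glue}.
\end{proof}

\section{The cyclic bar construction and the coHochschild complex}

\subsection{Cyclic bar models for the free loop space}

We return to an arbitrary $X$, with $G$ as in section 2. Let $NX$ be the cyclic bar construction of the topological category $\Om X$. It is the realization of the cyclic space whose $q$-simplices are the closed strings of $q+1$ broken lines. A point of $NX$ is a finite configuration in $S^1$ labelled by a closed string. Labels multiply when points collide, and empty labels may be erased, leaving a vertex of $X$ if nothing else remains. The group $G$ moves configurations as in section 3.2, and the power maps repeat them. By the properties established there, \eqref{kappa} defines a continuous $G$-map $\kappa:NX\to\LX$ which commutes with the power maps.

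\begin{theorem}\label{bar}
For every simplicial set $X$, the map $\kappa:NX\to\LX$ is a $G$-homotopy equivalence.
\end{theorem}

\begin{proof}
Consider the $(k-1)$-simplex
\[
\Sigma_k=\Big\{\theta_1\leq\dots\leq\theta_k\leq\theta_1+1,\ \ \sum\theta_j=k/2\Big\}\subset\mathbb R^k.
\]
The group $G_k$ acts affinely on it by moving and renumbering the points. Its barycenter is $\theta_j=(j-\frac12)/k$. Placing the $j$-th broken line at $\theta_j$ gives a $G$-map
\[
G\times_{G_k}(\Sigma_k\times W_{k,d})\longrightarrow NX.
\]
Every label factors uniquely into flow lines. Suppose that the labels of a configuration contain $k$ flow lines, forming a word of dimension $d$. Once we choose which flow line comes first, the configuration is uniquely a rotation of one given by a point of $\Sigma_k$ and an interior point of $W_{k,d}$. The $k$ choices are permuted by $C_k$. Each cell of $NX$ is covered by a finite subset of $X_0$ and the images of finitely many compact pieces $S^1\times\Sigma_k\times(\text{cube})$. So, as in Proposition \ref{cells}, $NX$ is obtained from $X_0$ by attaching these spaces along $G\times_{G_k}(\Sigma_k\times\partial W_{k,d})$, in order of increasing $d$. In particular, it is a $G$-cell complex.

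Let $N^d\subset NX$ and $L^d\subset\LX$ be the $d$-th stages, with $N^{-1}=L^{-1}=X_0$. The map $\kappa$ preserves the cyclic string of flow lines, so $\kappa^{-1}L^d=N^d$. Fix a closed subgroup $H$, and assume that $\kappa^H$ is a weak equivalence at stage $d-1$. Cover $L^d$ by the invariant open sets $V=L^d\setminus L^{d-1}$ and $U$, the complement of the orbits coming from the centers of the cubes of the $W_{k,d}$.

Radial deformation in the cubes shows that $L^{d-1}\subset U$ and $N^{d-1}\subset\kappa^{-1}U$ are $G$-deformation retracts. Hence $\kappa^H$ is a weak equivalence over $U$. Contracting $\Sigma_k$ to its barycenter retracts $\kappa^{-1}V$ and $\kappa^{-1}(U\cap V)$ equivariantly onto their subspaces of equally spaced configurations. By Proposition \ref{cells}, $\kappa$ maps these subspaces homeomorphically onto $V$ and $U\cap V$. A map which is a weak equivalence over two open sets and their intersection is a weak equivalence over their union \cite[Corollary 4K.2]{Hatcher}. This completes the inductive step. Passing to the colimit, $\kappa^H$ is a weak equivalence for every closed $H$.
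\end{proof}

When $\ho(X)$ is a groupoid, Theorems \ref{main} and \ref{bar} recover the classical comparison \cite{Goodwillie,BF,BHM} of the cyclic bar construction with the free loop space, for the category $\Om X$. They show that it can be realized by an equivariant map which factors through the necklace complex. They also show that $\Upsilon\kappa$ is not a homotopy equivalence for any other connected $X$.

\subsection{The rotation operator}

The cells of $\LX$ are indexed by the basis of the coHochschild complex of the normalized chains on $X$; see \cite[\S2]{RTa}. The orbit of a closed word of dimension $d$ lies in the $(d+1)$-skeleton, so the action $S^1\times\LX\to\LX$ is cellular. It therefore induces an operator of degree one on cellular chains. This operator vanishes on a cell whose marked simplex has positive dimension, because the orbit of that cell stays in the same skeleton. If the marked simplex is a vertex $a$, rotation carries the base point once along each flow line, and so
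\[
(a;\sigma_1,\dots,\sigma_k)\longmapsto\sum_{i=1}^k\pm(\sigma_i;\sigma_{i+1},\dots,\sigma_k,\sigma_1,\dots,\sigma_{i-1}),
\]
with signs determined by the orientations of the cells. Thus a rotation operator of the kind studied algebraically in \cite{RTo} is induced by an actual circle action on the complex of closed necklaces.

\end{document}
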